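\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{mainthm}{Main Theorem}[section]
\newtheorem{theorem}[mainthm]{Theorem}
\newtheorem{proposition}[mainthm]{Proposition}
\newtheorem{claim}[mainthm]{Claim}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\qeds}{\qed\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dGH}{\operatorname{dist}_{\mathrm{GH}}}
\DeclareMathOperator{\Sec}{sec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Smoothing polyhedral 3-manifolds by splitting vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We approximate nonnegatively curved polyhedral 3-manifolds by explicit
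Riemannian manifolds of almost nonnegative curvature.
This proves the smoothing theorem of Lebedeva, Matveev, Petrunin and
Shevchishin without any isometric embedding theorem.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{polyhedral manifold} we mean a manifold with a complete length
metric that has a locally finite triangulation by Euclidean simplices.
In dimension 3, it is nonnegatively curved in the sense of Alexandrov exactly
when the total angle around every edge is at most $2\pi$.
We give a simpler proof of the following result of Lebedeva, Matveev, Petrunin
and Shevchishin \cite{LMPS}.

\begin{mainthm}\label{thm:main}
Let $P$ be a compact nonnegatively curved polyhedral 3-manifold.
Then some closed 3-manifold carries a Ricci flow $L^t$, $t\in(0,T)$,
with nonnegative sectional curvature at all times and with
$\dGH(L^t,P)\to0$ as $t\to 0$.

Consequently, $P$ can be approximated in the Gromov--Hausdorff sense by
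Riemannian 3-manifolds of nonnegative sectional curvature.
\end{mainthm}

\parit{Sketch.}
Call a vertex of $P$ \emph{simple} if its cone is the double of a trihedral
angle.
Sewing a thin doubled prism into a slit between two edges splits a simple
vertex off a given one.
So, at the cost of arbitrarily small negative curvature, we may assume that all
vertices are simple.

A doubled trihedral angle is smoothed, together with its three edges, by a
convex hypersurface in $\RR^4$ given by a one-line formula.
The smoothings arriving from the two ends of an edge differ only by a rotation,
and we connect them by twisting.
The twist creates bounded negative curvature in a thin pipe, and a conformal
factor close to 1 cancels it up to a small error.

The result is an approximation of $P$ with almost nonnegative curvature
(Proposition~\ref{prop:smooth}), and a theorem of Simon turns it into a Ricci
flow.
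\qeds

\section{Remarks and motivations}

\parit{The original proof.}
The plan of approximating $P$, running the Ricci flow and passing to a limit is
taken from \cite{LMPS}; the new part is the approximation.

In \cite{LMPS} the edges are smoothed first.
This leaves cones over smooth spheres of curvature at least 1, for which no
explicit description is available.
They are realized as convex hypersurfaces by Alexandrov's embedding theorem,
and one also needs these hypersurfaces to be smooth.
The latter is a regularity statement for a Monge--Amp\`ere equation, which
degenerates where the curvature of the link equals 1.
The manifolds obtained have only a fixed negative lower curvature bound.
Therefore a pinching condition is carried along the flow, using
\cite{CXZ}, and combined with Simon's estimates \cite{simon12} and Hamilton's
compactness theorem.

Here the vertices are treated first, and the only cones that have to be
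embedded are doubled trihedral angles.
Both the embedding theorem and its regularity theory drop out.
Moreover, the approximations have almost nonnegative curvature before any flow
is applied.
So there is no pinching condition to verify, and Simon's earlier theorem
\cite{simon09} replaces the three quoted results on Ricci flow.
(Its proof does use the maximum principle and Hamilton's compactness theorem.)
This theorem enters only in the last lines, and it takes the approximating
sequence as a hypothesis.
The construction of the sequence uses only textbook geometry and solves no
differential equation.

\parit{Borrowed ideas.}
On the link of a vertex, our splitting is the spherical version of Alexandrov's
trick of merging two cone points by inserting a doubled triangle; see
\cite{alexandrov} and \cite[Section~2.4]{OV}.
Deformations that split vertices of hyperbolic cone manifolds were studied,
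for other purposes, by Montcouquiol and Wei\ss{} \cite{MW}.
Smoothing by convex hypersurfaces is used in \cite{LMPS}, and raising curvature
by a concave conformal exponent is a classical device.

\parit{Other smoothing results.}
Spindeler \cite{spindeler} smoothed certain quotients of 4-manifolds by circle
actions, with a technique close to that of \cite{LMPS}.
Gianniotis and Schulze \cite{GS} constructed Ricci flows out of isolated conical
singularities.
Recently Bamler and Cabezas-Rivas \cite{BC} proved Petrunin's smoothing
conjecture for polyhedral spaces in all dimensions by means of Ricci flow.
We know their work only from the account in \cite{FLS}, so we neither use it nor
attempt a detailed comparison.

\section{Preliminaries and notations}

\parbf{Simon's theorem.}
We need the sectional curvature case of the existence theorem in
\cite{simon09} (Theorem 1.11 in the arXiv version).

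\begin{theorem}\label{thm:simon}
Let $M_n$ be closed Riemannian 3-manifolds that converge in the
Gromov--Hausdorff sense to a compact space $X$.
Suppose that
\[\diam M_n\le d_0,\qquad \vol M_n\ge v_0>0,\qquad \Sec_{M_n}\ge-\kappa_n,\]
where $\kappa_n\to0$.
Then there is a Ricci flow $L^t$, $t\in(0,T)$, on a closed 3-manifold such that
$\Sec_{L^t}\ge0$ for all $t$ and $\dGH(L^t,X)\to 0$ as $t\to0$.
\end{theorem}

\parbf{Two curvature formulas.}
Both formulas are standard; see \cite[Chapters 1 and 9]{besse}.
For a metric $G$, a function $u$ and a tangent plane $\sigma$,
\begin{equation}\label{eq:conf}
e^{2u}\Sec_{e^{2u}G}(\sigma)
=\Sec_G(\sigma)-\tr_\sigma\Hess_G u+\bigl|du|_\sigma\bigr|^2-|du|^2 .
\end{equation}

Next, let $(\Sigma,h)$ be an oriented surface with Gauss curvature $k$ and area
form $dA$, and let $\mu$ be a 1-form on it with $d\mu=2\tau\,dA$.
Consider the metric $h+(dz+\mu)^2$ on $\Sigma\times\RR$.
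Lift an oriented orthonormal frame $e_1,e_2$ horizontally and put
$e_3=\partial_z$.
In the basis $e_1\wedge e_2$, $e_1\wedge e_3$, $e_2\wedge e_3$, the curvature
operator is
\begin{equation}\label{eq:bundle}
\begin{pmatrix}
k-3\tau^2&-e_1\tau&-e_2\tau\\
-e_1\tau&\tau^2&0\\
-e_2\tau&0&\tau^2
\end{pmatrix}.
\end{equation}
Completing the square, we get $\Sec\ge-3\tau^2-|d\tau|^2/k$ wherever $k>0$.
Also, $\Sec\ge-3\tau^2$ wherever $k\ge0$ and $d\tau=0$.

\parbf{Doubles.}
Let $n_1,\dots,n_m$ be linearly independent unit vectors in $\RR^m$.
Set $\ell_i(p)=\langle p,n_i\rangle$ and
\[W=\{\ell_1\ge0,\dots,\ell_m\ge0\}.\]
We call $W$ a \emph{sector} if $m=2$ and a \emph{trihedral angle} if $m=3$.
Its \emph{double} $DW$ consists of two sheets $W\times\{\pm\}$ glued along
$\partial W$.
A two-dimensional cone of total angle $\theta<2\pi$ is the double of a sector of
angle $\theta/2$.

\section{The proofs}

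All the work goes into the next proposition; the Main Theorem is deduced from it
afterwards.

\begin{proposition}\label{prop:smooth}
Let $P$ be a compact nonnegatively curved polyhedral 3-manifold and
$\kappa>0$.
Then there is a closed Riemannian 3-manifold $M$ with
\[\Sec_M\ge-\kappa,\qquad \dGH(M,P)<\kappa,\qquad \vol M\ge\tfrac12\vol P.\]
\end{proposition}

We first describe the spaces that occur on the way from $P$ to $M$.

A \emph{polyhedral cone} is the Euclidean cone over a 2-sphere, its
\emph{link}, glued from spherical triangles with total angle at most $2\pi$ at
each point.
The points of the link with angle less than $2\pi$ are \emph{cone points}, and
their number is the \emph{degree} of the tip.
A \emph{cone manifold} is a closed 3-manifold with a length metric that near
each point is either smooth Riemannian or isometric to an open set in a
polyhedral cone.
Curvature bounds for a cone manifold refer to its smooth part.
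Thus $P$ is a cone manifold with $\Sec=0$.

A singular point is a \emph{vertex} if its cone does not split as $K\times\RR$.
There are finitely many vertices.
The other singular points form finitely many arcs and circles, the
\emph{edges}.
Along an edge the space is locally $K\times\RR$, where $K$ is a fixed
two-dimensional cone of angle less than $2\pi$.
A vertex is \emph{simple} if its cone is the double of a trihedral angle.

The link of a vertex has diameter less than $\pi$, since otherwise the cone
contains a line and splits \cite[Section 10.5]{BBI}.
It also has at least two cone points.
Indeed, a link without cone points is the unit sphere.
The complement of a single cone point would be simply connected and so have
trivial holonomy, which is impossible for an angle in $(0,2\pi)$.

\parit{Proof of Proposition~\ref{prop:smooth}.}
We use three operations: (1) \emph{vertex splitting}, (2) \emph{rounding} and
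(3) \emph{twisting}.
Each takes place in an arbitrarily small neighborhood of the singular set, so
the volume bound needs no further attention.

\parit{Vertex splitting.}
Let $Q$ be a cone manifold with $\Sec\ge-\kappa$, let $v$ be a vertex of degree
$d$, and let $X$ be the cone at $v$.
We will replace $v$ by a simple vertex and a point of degree $d-1$.

Join two cone points of the link, of angles $\theta_1$ and $\theta_2$, by a
shortest path.
It is shorter than $\pi$ and has no cone points in its interior; the cone over
it is a sector $S\subset X$.
Let $W$ be the trihedral angle that has $S$ as a face, with dihedral angles
$\theta_1/2$ and $\theta_2/2$ at the sides of $S$.
A small neighborhood of the path is determined by its length and by
$\theta_1,\theta_2$.
Hence we may identify a conic neighborhood $N$ of $S\setminus\{0\}$ in $X$ with
one in $DW$.
Choose oblique linear coordinates in which
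\[W=\{x\ge0,\ y\ge0,\ z\le0\},\qquad S=W\cap\{z=0\},\]
and let $e=(0,0,1)$.

Take two copies of the prism $\{x\ge0,\ y\ge0,\ 0\le z\le\delta\}$ and glue them
along all faces except $z=0$.
Slit $X$ along $S$ and sew this pocket into the slit; call the result
$X_\delta$.
In other words, in both sheets of $N$ we push the face $z=0$ out to $z=\delta$.
The sides of $S$ now lie inside the faces $x=0$ and $y=0$, so they are no longer
singular.
They are replaced by two parallel singular rays from $\delta e$, which is a
simple vertex with cone $DW$; its third edge runs to the origin.
The link of the origin is still a sphere, and it has one new cone point instead
of the two old ones.
No other vertices appear.

It remains to graft $X_\delta$ into $Q$.
Fix a small $\rho>0$ such that the ball $B(v,4\rho)$ is conic.
Choose a smooth cutoff function on the link and extend it to a function $\zeta$
on $X\setminus\{0\}$, constant on rays, that is supported in $N$ and equals 1
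near $S\setminus\{0\}$.
For $|p|\ge\rho$ and $\delta\ll\rho$, define $F(p)\in X_\delta$ by
\[F(p)=p+\delta\,\zeta(p)\,e\]
in each sheet of $N$, and by $F(p)=p$ outside $N$.
The formulas on the two sheets fit together: $e$ is tangent to the faces $x=0$
and $y=0$, so it is a parallel vector field on $N\setminus S$, and near $S$ the
map $F$ is the translation $DW\to D(W+\delta e)$.

Since $d\zeta$ is bounded on $\{|p|\ge\rho/2\}$, for small $\delta$ the map $F$
is monotone on each line parallel to $e$.
Hence it maps $\{|p|\ge\rho\}$ homeomorphically onto the complement of an open
set $\Omega\subset X_\delta$.
This set contains the segment from $0$ to $\delta e$ and lies within distance
$2\rho$ of the origin.

Let $g$ be the metric of $X$ and let $g_\delta$ be the pullback of the metric of
$X_\delta$ by $F$.
They agree outside $\supp d\zeta$.
The part of this support in $\{\rho\le|p|\le3\rho\}$ is a compact set of smooth
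points, and there $g_\delta\to g$ in $C^2$ as $\delta\to 0$.
Replace $B(v,\rho)$ by $\Omega$, and on $\{\rho\le|p|\le 3\rho\}$ use the metric
\[\chi\, g_\delta+(1-\chi)\,g,\]
where $\chi$ is a fixed radial cutoff, equal to 1 near $|p|=\rho$ and to 0 near
$|p|=3\rho$.
As $g$ is flat, for small $\delta$ we get a cone manifold with
$\Sec\ge-\kappa$.
It is $O(\rho)$-close to $Q$, because one set of diameter $O(\rho)$ has been
exchanged for another.

Splitting a nonsimple vertex decreases the sum of the degrees of all nonsimple
vertices.
So finitely many splittings turn $P$ into a cone manifold $Q$ such that
\begin{equation}\label{eq:Q}
\Sec_Q\ge-\kappa,\qquad \dGH(Q,P)<\tfrac\kappa2,\qquad
\text{all vertices of $Q$ are simple.}
\end{equation}

\parit{Rounding.}
Fix a smooth convex function $\phi\colon\RR\to[0,\infty)$ that vanishes exactly
on a half-line $[b,\infty)$.
The curve $w^2+\phi(\lambda)=1$ in the $(\lambda,w)$-plane consists of the two
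rays $\{\lambda\ge b,\ w=\pm1\}$ and an arc joining them.
Shifting the argument of $\phi$, we arrange that this arc has length $2b$.
Parametrize the two halves of the curve as $(\lambda(\ell),\pm w(\ell))$, where
$\ell\ge0$ is the arclength from the midpoint of the arc.
Then
\[\lambda(\ell)=\ell\ \text{ and }\ w(\ell)=1\quad\text{for }\ell\ge b,
\qquad\quad
\ell\le\lambda(\ell)<b\quad\text{for }\ell<b.\]

For a sector or a trihedral angle $W\subset\RR^m$, set
\[\widehat W=\{\Phi=1\}\subset\RR^m\times\RR,
\qquad\text{where}\qquad
\Phi(p,w)=w^2+\sum_i\phi(\ell_i(p)).\]
This is a smooth hypersurface that bounds an unbounded convex body containing
no lines.
So it is diffeomorphic to $\RR^m$ and has $\Sec\ge0$.

Away from the singular set, $DW$ bends onto $\widehat W$.
Namely, if $p\in W$ and $\ell_j(p)>2b$ for all $j\ne i$, put $\ell=\ell_i(p)$
and send
\[(p,\pm)\ \longmapsto\ \bigl(p+(\lambda(\ell)-\ell)\,n_i,\ \pm w(\ell)\bigr).\]
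The point $p$ moves by less than $b$, so the terms of $\Phi$ with $j\ne i$ still
vanish.
Thus the map is the arclength parametrization of a cylinder over our curve.
It preserves the Riemannian metric and is injective.
Its image contains all points of $\widehat W$ at which at most one $\ell_i$ is
$\le3b$.

We conclude that $\widehat W$ is obtained from $DW$ by replacing a neighborhood
of bounded width of the singular set.
After scaling by $\eps$, the width is $O(\eps)$; we call this replacement
\emph{$\eps$-rounding}.
It commutes with swapping the sheets.

If $m=2$, we call $\Sigma=\widehat W$ the \emph{cap} of the cone $K=DW$; it
depends only on the angle of $K$.
If $m=3$, then near an edge and far from the vertex one term of $\Phi$ vanishes.
So there the $\eps$-rounding replaces $K\times\RR$ by $\eps\Sigma\times\RR$,
where $\Sigma$ is the cap of $K$.

\parit{Twisting.}
Let $(\Sigma,h)$ be the cap of a cone $K$ of angle $\theta<2\pi$, and let
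$k\ge0$ be its Gauss curvature.
Outside a large closed disc $\Delta\subset\Sigma$, and near $\partial\Delta$, we
have the polar coordinates of $K$, in which $h=dr^2+r^2d\vartheta^2$.
Extend $r$ to $\Delta$ as a constant.
The cap carries the following two objects.

\smallskip

(a) \emph{A 1-form $\omega$, equal to $r^2d\vartheta$ outside $\Delta$, such
that $d\omega=2f\,dA$, where $f=1$ outside a compact subset of $\{k>0\}$.}

Extend $r^2d\vartheta$ smoothly over $\Delta$ to a form $\omega_0$.
Then $d\omega_0-2\,dA$ is supported in the interior of $\Delta$.
The set $\{k>0\}\subset\Delta$ is not empty, since $\int k\,dA=2\pi-\theta$.
So we can choose $f$ as above with $\int(2f\,dA-d\omega_0)=0$.
Then $2f\,dA-d\omega_0=d\omega_1$ for a form $\omega_1$ supported in the
interior of $\Delta$, and we take $\omega=\omega_0+\omega_1$.

\smallskip

(b) \emph{A smooth Lipschitz function $\psi$ with positive definite Hessian.}

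Choose independent vectors $v_1,v_2$ in the interior of the sector $W$, and put
$L_j(p,w)=\langle p,v_j\rangle$.
On tangent vectors of $\Sigma$ we have
\[\Hess_h L_j=-\frac{\partial_{v_j}\Phi}{|\nabla\Phi|^2}\,\Hess\Phi\ge0,
\qquad\text{because}\qquad
\partial_{v_j}\Phi=\sum_i\phi'(\ell_i)\,\ell_i(v_j)\le0.\]
Let $\psi=\ln(1+e^{L_1})+\ln(1+e^{L_2})$.
It is Lipschitz and convex, and its Hessian is positive on every vector that is
not annihilated by both $dL_1$ and $dL_2$.
The remaining direction $\partial_w$ is tangent to $\Sigma$ only where $w=0$.
There $\partial_{v_j}\Phi<0$ and $\Hess\Phi(\partial_w,\partial_w)=2$, so the
Hessian of $\psi$ is positive in this direction too.

\smallskip

Fix $\rho,l>0$ and a smooth function $\alpha\colon[0,l]\to\RR$ that is constant
on the first third and on the last third of the interval.
On the tube
\[T_\eps=\{(q,s)\in\Sigma\times[0,l]:\ \eps\, r(q)\le\rho\}\]
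consider the metric
\[g_\eps=ds^2+\eps^2\,\bigl|dq+\alpha'(s)\,V\,ds\bigr|_h^2,\]
where $V$ is the vector field dual to $\omega$.
Where $\alpha'=0$, this is the product metric of $\eps\Sigma\times\RR$.
Outside $\Delta$ we have $V=\partial_\vartheta$, so there the map
\begin{equation}\label{eq:glue}
(r,\vartheta,s)\mapsto(\eps r,\ \vartheta+\alpha(s),\ s)
\end{equation}
identifies $g_\eps$ with the flat metric of $K\times[0,l]$.
From now on, constants in $O(\cdot)$ may depend on everything except $\eps$.

\begin{claim}\label{clm:twist}
There is a smooth function $u=O(\eps)$ on $T_\eps$, vanishing near
$\partial T_\eps$, such that $e^{2u}g_\eps$ has $\Sec\ge-O(\eps)$.
\end{claim}

To prove it, rescale: put $z=s/\eps$ and $\beta(z)=\eps\,\alpha'(\eps z)$.
Then
\[G:=\eps^{-2}g_\eps=h+2\beta\,\omega\,dz+(1+\beta^2|\omega|^2)\,dz^2,\]
where $\beta=O(\eps)$ and $\beta',\beta''=O(\eps^2)$.
We need $\Sec\ge-O(\eps^3)$ for $e^{2u}G$.

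Outside $\Delta\times\supp\beta$ we already have $\Sec_G\ge0$.
Fix $z_0$ and let $c=\beta(z_0)$.
Along the compact set $\Delta\times\{z_0\}$, the 2-jets of $G$ and of
$h+(dz+c\,\omega)^2$ differ by $O(\eps^2)$, and hence so do their curvatures.
Apply \eqref{eq:bundle} to the second metric, with $\tau=cf$.
By (a), $k$ is bounded away from zero on $\supp df$.
Therefore there is a constant $C>0$, independent of $\eps$, such that
\begin{equation}\label{eq:bounded}
\Sec_G\ge-C\eps^2\quad\text{on}\quad\Delta\times\supp\beta.
\end{equation}

Multiply $\psi$ by a constant so that $\Hess_h\psi\ge C\,h$ on $\Delta$, and set
\[u=-\eps^2\,\eta\,\psi,\qquad\text{where}\qquad
\eta=\eta_1(\eps r)\,\eta_2(\eps z).\]
Here $\eta_1,\eta_2\ge0$ are fixed smooth cutoffs: $\eta_1$ equals 1 near $0$
and vanishes near $\rho$, while $\eta_2$ equals 1 on the middle third of $[0,l]$
and vanishes near its ends.

Let $\nabla$ be the connection of the product metric $h+dz^2$.
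On $T_\eps$, with respect to this metric, we have
\[|\omega|,\,|\psi|=O(\eps^{-1}),\quad
|\nabla\omega|,\,|\nabla\psi|=O(1),\quad
|\nabla\eta|=O(\eps),\quad
|\nabla^2\eta|=O(\eps^2).\]
In particular, $\beta\omega=O(1)$ and $\nabla(\beta\omega)=O(\eps)$.
So $G$ is uniformly equivalent to the product metric, and their connections
differ by $O(\eps)$.
It follows that
\[u=O(\eps),\qquad du=O(\eps^2),\qquad
\Hess_Gu=-\eps^2\eta\,\nabla^2\psi+O(\eps^3).\]
By \eqref{eq:conf}, for every tangent plane $\sigma$,
\[e^{2u}\Sec_{e^{2u}G}(\sigma)
=\Sec_G(\sigma)+\eps^2\eta\,\tr_\sigma\nabla^2\psi+O(\eps^3).\]
The form $\nabla^2\psi$ is positive semidefinite, so the middle term is never
negative.
Moreover, $\sigma$ contains a unit vector tangent to the slice
$z=\mathrm{const}$, on which $G$ restricts to $h$.
Hence on $\Delta\times\supp\beta$ the middle term is at least $C\eps^2$, which
compensates for \eqref{eq:bounded}.
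The claim follows.

\parit{Assembling the pieces.}
Let $Q$ be as in \eqref{eq:Q}.
Inside each edge choose a short segment and a tube
$\{r\le\rho\}\times[0,l]\subset K\times\RR$ around it, so that these tubes are
disjoint.
Delete the middle thirds of the segments from the singular set.
What remains is a tripod for each vertex and an arc for each circular edge.
A thin neighborhood of a tripod can be identified with a neighborhood of a
tripod in a doubled trihedral angle: start at the vertex and continue along the
legs.
A thin neighborhood of an arc can be identified with an open set in
$K\times\RR$.
Fix these identifications and apply $\eps$-rounding in all the neighborhoods.

Each tube is now rounded over both of its end thirds with the same cap, but by
means of two different identifications of $K$ with a doubled sector.
They differ by an isometry of $K$ that does not depend on $\eps$.
Swapping the sheets reverses orientation and does not affect the rounding, so we
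may assume that this isometry is a rotation.
Let $\alpha$ run from $0$ to the angle of this rotation, and replace the tube by
$(T_\eps,g_\eps)$, attached by \eqref{eq:glue}.

We obtain a closed smooth Riemannian manifold $M'_\eps$, which has
$\Sec\ge-\kappa$ outside the tubes.
Let $M_\eps$ be the result of applying Claim~\ref{clm:twist} in every tube.
For small $\eps$ we have $\Sec_{M_\eps}\ge-\kappa$, and $M_\eps$ is
$(1+O(\eps))$-bi-Lipschitz to $M_\eps'$.

It remains to check that $\dGH(M'_\eps,Q)=O(\eps)$.
The two spaces share an $O(\eps)$-dense part $Q^\circ$; the rest of either space
consists of pipes of width $O(\eps)$ along the edges.
Call the neighborhoods and tubes chosen above \emph{charts}; each contains at
most three pipes.
In a chart, the linear coordinate $s$ along a given edge has gradient of norm at
most 1 in both spaces, and its two versions differ by $O(\eps)$ on $Q^\circ$.
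On the other hand, in both spaces any two points $p,q$ of the corresponding pipe
can be joined by a path of length $|s(p)-s(q)|+O(\eps)$.

Take a curve of bounded length in one of the spaces, with ends in $Q^\circ$.
Divide it into a bounded number of arcs, each lying in $Q^\circ$ or in one
chart.
In an arc of the second kind, treat the pipes in the order in which they are
met, and replace the part between the first and the last visit of a pipe by a
path as above in the other space.
This gives a curve in the other space with the same ends, longer by at most
$O(\eps)$.
Applying this first to shortest paths of $Q$ and then to those of $M_\eps'$, we
see that the two distances on $Q^\circ$ differ by $O(\eps)$.

Thus $M=M_\eps$ has the required properties once $\eps$ is small.
\qeds

\parit{Proof of Main Theorem.}
Apply Proposition~\ref{prop:smooth} with $\kappa=\tfrac1n$.
The resulting manifolds $M_n$ converge to $P$ and satisfy
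\[\diam M_n\le\diam P+2,\qquad \vol M_n\ge\tfrac12\vol P,\qquad
\Sec_{M_n}\ge-\tfrac1n.\]
Theorem~\ref{thm:simon} provides the flow $L^t$.
\qeds

\end{document}
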